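\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{EXACT SOLUTION OF A TWO-LEG LATTICE GAS WITH HYPERBOLIC INTERACTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the exact solution of the lattice gas with inverse-sinh-square
exchange from a chain to a two-leg ladder, for two species of bosons. The
system is a spin-1/2 Heisenberg ladder with two-body exchange only. The ground
state energy, the dispersion relation and the response to a magnetic field are
found for every range $d$ of the interaction. Neither the asymptotic Bethe
ansatz nor a string hypothesis is assumed, and the finite size corrections are
proved to be exponentially small. Unlike the chain, the ladder has a spin gap,
equal to $\frac12\prod_{n\ge1}\tanh^4(n/d)$. At long range the dispersion
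relation and the scattering amplitude tend to those of the O(3) nonlinear sigma
model.
\end{abstract}

\maketitle

\section{The Ladder from the Lattice Model}

Sutherland, R\"omer and Shastry \cite{srs}, in a paper we refer to as SRS,
froze a continuum exchange model to obtain the Hamiltonian
\begin{equation}
H_{latt}=-\frac12\sum_{j>l}\frac{1+P_{jl}}{\sinh^2(x_j-x_l)},\qquad x_j=j/d .
\label{latt}
\end{equation}
Here $P_{jl}$ exchanges the particles on two sites. By the asymptotic Bethe
ansatz they expressed the energy, susceptibility and dispersion relations as
integrals over two classical densities. For two components the model is due to
Inozemtsev, who also related its eigenvectors on a ring to those of the
elliptic Calogero--Sutherland model \cite{ino}. That solution was refined by
Klabbers and Lamers \cite{kl}. The thermodynamics has been derived under a
string hypothesis \cite{kla}, and integrability has been proved \cite{cha}.
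These solutions describe a single chain, whose excitations are gapless.

We add a second row of sites, at $x=j/d+i\pi/2$. This shift turns $\sinh^{-2}$
into $-\cosh^{-2}$, as in the continuum sinh--cosh model \cite{sc}, and by
symmetry the sites are again a classical equilibrium. (For freezing at other
equilibria, see \cite{mod}.) We take two species of bosons, the case $B^2$ of
SRS, and call them up and down spins.

Put $z=2x$, $a=2/d$ and $t=e^{-a}$, so that the sites are $z=na$ and
$z=na+i\pi$. We close the ladder into a ring of $L$ rungs by summing over
images, and write $\ell=La$ and $q=t^L$. Up to a constant, $H_{latt}$ is then
$2H$, where
\begin{equation}
H=\sum_{\{z,z'\}}V(z-z')\,(1-P_{zz'}),\qquad
V(y)=\sum_{m=-\infty}^{\infty}\frac1{4\sinh^2[(y+m\ell)/2]} .
\label{H}
\end{equation}
The exchange is ferromagnetic along the legs and antiferromagnetic between
them. Keeping only the nearest images would change $H$ by an amount
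exponentially small in $L$.

We shall determine, for every $a>0$, the ground state energy of $H$ and a band
of triplet excitations, and prove that the spin gap tends to
\begin{equation}
\Delta=\frac12\prod_{n=1}^\infty\tanh^4(na/2)
\label{gap}
\end{equation}
as $L\to\infty$. The full statement is in Sec.~\ref{results}. A gap is expected
here from Haldane's argument \cite{hal}, and a recent preprint proves that one
exists for the spin-one chain \cite{oai}. The standard Bethe-solvable ladders,
however, contain multi-spin terms \cite{lad}, and we know of no earlier
solution of Eq.~(\ref{H}). Apart from classical analysis, the proof uses one
earlier theorem, quoted in Sec.~\ref{fv}.

\section{The Solution of the Ladder}
\label{sol}

We first adapt Inozemtsev's construction \cite{ino,kl} to two legs. Let
$s=\sum_{n\ge1}\sinh^{-2}(na)$, and for $|\im k|<a$ define
\begin{equation}
\alpha(k)=2\sum_{n\ge1}\frac{\sin nk}{\sinh na},\qquad
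\varepsilon(k)=2s-\frac12-2\sum_{n\ge1}\frac{\cosh na\,\cos nk}{\sinh^2na}.
\label{alpha}
\end{equation}
By a {\em Bloch solution} we mean a nonzero meromorphic function
$\Phi(y_1,\dots,y_M)$ that obeys
\begin{equation}
\Big[\sum_j\big(\tfrac12\partial_j^2+\mu_j\partial_j\big)
-2\sum_{j<l}V(y_j-y_l)\Big]\Phi=\delta\,\Phi
\label{cs}
\end{equation}
and has the following properties. It is unchanged by a common translation and
by $y_j\to y_j+2\pi i$. It is multiplied by $w_j$ when $y_j\to y_j+\ell$. Its
poles are simple, and lie where two arguments coincide modulo these periods.
The terms of order $(y_j-y_l)^{-2}$ in Eq.~(\ref{cs}) show that
$\psi=e^{\mu\cdot y}\Phi$ has no constant term at such a pole:
\begin{equation}
\psi=\frac{\psi_{-1}(y_j+y_l,\dots)}{y_j-y_l}+O(y_j-y_l).
\label{quasi}
\end{equation}

Suppose that a Bloch solution satisfies
\begin{equation}
\mu_j=-i\alpha(k_j),\qquad e^{ik_jL}\,w_j=1 .
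\label{bethe}
\end{equation}
Let $f_j(z)=\pm e^{ik_jn}$ on rung $n$, with one sign for each leg. We claim
that the wavefunction for $M$ down spins
\begin{equation}
\Psi(z_1,\dots,z_M)=\sum_{P}\Phi(z_{P1},\dots,z_{PM})\prod_jf_j(z_{Pj}),
\label{Psi}
\end{equation}
summed over permutations, obeys $H\Psi=E\Psi$ with
\begin{equation}
E=\sum_j\varepsilon(k_j)+\delta .
\label{E}
\end{equation}

To see this, let $\chi_j(y)=\sum_ne^{ik_jn}/\sinh(y-na)$. Near any site $z$,
\[
\chi_j(z+x)=f_j(z)\,[x^{-1}+\mu_j+\nu_jx+\dots],\qquad
\nu_j=\varepsilon(k_j)-2s+\tfrac13 .
\]
Write $V(x)=x^{-2}+V_0+O(x^2)$ and $\bar V=\sum_{z'\ne z}V(z-z')$, so that
$\bar V+V_0=2s-\frac13$. The diagonal part of $H$ is
$M\bar V-2\sum_{j<l}V(z_j-z_l)$.

For the hopping part, we use that
$V(y-z_j)\,\Phi(\dots,y_j=y,\dots)\,\chi_j(y)$ is elliptic in $y$, so its
residues sum to zero. Those at the up spins give minus the hopping term of
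particle $j$. The residue at $z_j$ is
\[
f_j(z_j)\,\big[\tfrac12\partial_j^2+\mu_j\partial_j+\nu_j+V_0\big]\Phi .
\]
The residue at another down spin $z_l$ contributes
$\Res V(y-z_j)\psi/(y-z_l)$, times a factor symmetric in the labels $j$ and
$l$. By Eq.~(\ref{quasi}), it cancels against the term of Eq.~(\ref{Psi}) in
which these labels are interchanged. Adding the remaining terms and using
Eq.~(\ref{cs}) gives Eq.~(\ref{E}).

\section{Summary of Results for the Elliptic Model}
\label{fv}

Let $\theta(x)\propto\sum_m(-1)^mq^{m(m-1)/2}e^{(m-1/2)x}$ be the odd theta
function, normalized by $\theta'(0)=1$. Then $V=-(\log\theta)''$ and
$\theta(x+\ell)=-e^{x+\ell/2}\theta(x)$. Felder and Varchenko proved the
following \cite{fv}. We use the form given in Proposition 3.1 of \cite{tak},
with the coordinates rescaled and reflected.

Let $\sum\mu_j=0$, and introduce roots $x_{nj}$ for $1\le n<j\le M$, together
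with $x_{0j}=0$ for $1\le j\le M$. Suppose that, modulo periods, the roots of
each level $n\ge1$ differ from one another and from those of levels $n\pm1$.
Suppose also that each of them obeys
\begin{equation}
\mu_n-\mu_{n+1}+\sum_{n'=n\pm1}\sum_{l>n'}\frac{\theta'}{\theta}(x_{nj}-x_{n'l})
=2\sum_{l>n,\ l\ne j}\frac{\theta'}{\theta}(x_{nj}-x_{nl}).
\label{nested}
\end{equation}
Then Eq.~(\ref{cs}) is solved, for some $\delta$, by
\begin{equation}
\Phi={\rm Sym}\prod_{n<j}
\frac{\theta(y_n-y_j+x_{nj}-x_{n-1,j})}{\theta(y_n-y_j)\,\theta(x_{nj}-x_{n-1,j})},
\label{fvwave}
\end{equation}
where Sym sums over permutations of the roots within each level. This function
is not zero, since all its terms have the same leading singularity at $y=0$.

\section{The Exact Bethe Equations}
\label{exact}

The ground state will have $M=L$, and so $L(L-1)/2$ auxiliary roots. We replace
them by a single function. (An integral equation in the same spirit was
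proposed for the elliptic model in \cite{ns}.) Let $Q(u)=\prod_j(u-\mu_j)$. On
the strip $-\frac12<\re u<\frac32$, consider the equation
\begin{equation}
F(u)=1+\sum_{m\ne0,1}q^{m(m-1)/2}\oint\frac{dv}{2\pi i}\,
\frac{Q(v+m)Q(v+m-1)}{(u-v-m)\,Q(v)}
\left[\frac{F(v)}{Q(v-1)}\right]^{1-m}
\left[\frac{F(v+1)}{Q(v+1)}\right]^{m}.
\label{F}
\end{equation}
The contour encloses the $\mu$'s and lies in $|\re v|\le\frac14$. Expanding
$1/(u-v-m)$ in powers of $1/u$ defines coefficients
$F\sim1+F_1/u+F_2/u^2+\dots$.

Fix $M\ge3$, and let the $\mu$'s and $q>0$ be small. By contraction,
Eq.~(\ref{F}) has exactly one holomorphic solution with $|F-1|\le\frac12$. We
show that {\em there is a Bloch solution with}
\begin{equation}
w_j=-\frac{Q(\mu_j-1)}{Q(\mu_j+1)}\,\frac{F(\mu_j+1)}{F(\mu_j)},\qquad
\delta=\frac{F_2}2+\frac{3M}2\Big(V_0+\frac1{12}\Big).
\label{w}
\end{equation}

It is enough to treat a dense set of parameters. Indeed,
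$\Phi\prod_{j<l}\theta(y_j-y_l)$ is entire and quasi-periodic. If we normalize
its maximum on a period cell to one, Montel's theorem gives a nonzero limit at
the remaining parameters. We may also take $\sum\mu_j=0$, because we shall find
$F_1=0$, so that a common shift of the $\mu$'s does not change Eq.~(\ref{w}).

Let the $\mu$'s be distinct, and evaluate Eq.~(\ref{F}) by residues. The
function $F(u)/[Q(u)Q(u-1)]$ then has simple poles at all the points
$\mu_j+m$, with residues
\[
R_{jm}=R_{j0}\,(-w_j)^mq^{m(m-1)/2},\qquad R_{j0}\ne0 .
\]
Away from its poles it falls off as $u^{-2M}$. Computing the moments
$\sum R_{jm}(\mu_j+m-\frac12)^n$ on large circles, we obtain
\begin{equation}
\sum_{j,m}R_{jm}e^{(\mu_j+m-1/2)x}=\frac{x^{2M-1}}{(2M-1)!}
\left[1+\frac{F_1x}{2M}
+\frac{\sum\mu_j^2+M/4+F_2-F_1/2}{2M(2M+1)}\,x^2+\dots\right].
\label{moments}
\end{equation}
Thus the functions $h_j(x)=e^{\mu_jx}\theta(x+\log w_j)/\theta(x)$ have a
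linear combination
\[
h_*=x^{2M-2}(1+g_1x+g_2x^2+\dots)
\]
in which every $h_j$ occurs.

We now use the correspondence between Wronskians and Bethe roots \cite{mv}. Let
$Y_n=\Wr(h_{n+1},\dots,h_M)$. The other orders of vanishing at $x=0$ in the
span of the $h_j$ are at least $-1,0,\dots,M-3$, so $Y_0$ has no pole. Having
constant multipliers, it is an exponential, and the orders are exactly those
listed. The exponent of $Y_0$ is an integer and vanishes at $q=0$, so $Y_0$ is
constant. With suitable representatives of the zeros we can therefore write,
for every $n\ge0$,
\begin{equation}
Y_n\propto e^{(\mu_{n+1}+\dots+\mu_M)x}\prod_{j>n}\frac{\theta(x-x_{nj})}{\theta(x)},
\qquad \prod_{j>n}e^{-x_{nj}}=\prod_{j>n}w_j .
\label{Y}
\end{equation}
By Jacobi's identity $Y_{n-1}Y_{n+1}/Y_n^2$ is a derivative, and the vanishing
of its residues is Eq.~(\ref{nested}). By Eq.~(\ref{Y}), the function
(\ref{fvwave}) has the multipliers $w_j$.

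We must check that the roots are generically distinct, as Sec.~\ref{fv}
requires. By analyticity it suffices to do so at $q=0$, where $F=1$ and
everything is rational in the differences of the $\mu$'s. Put $X=e^x$, and let
$p_n(X)$ be the polynomial with zeros $e^{x_{nj}}$. The functions $(1-X)h_j$
are annihilated by $Q(\partial)-XQ(\partial-1)$. Hence the adjoint operator
annihilates $e^{-\mu_1x}p_1/(1-X)^{M+1}$. Solving the resulting two-term
recursion gives
\[
p_1(X)\propto(1-X)^{M+1}\sum_{n\ge0}Q(\mu_1-n-1)X^n .
\]
Up to scale, the coefficient is an arbitrary polynomial in $n$ of degree $M$
that vanishes at $n=-1$. So $p_1$ is a generic polynomial of degree $M-1$, with
simple zeros different from $1$. As $\mu_1\to\infty$, the polynomials
$p_1,p_2,\dots$ tend to the polynomials $p_0,p_1,\dots$ for $M-1$ particles.
The remaining conditions then follow by induction on $M$.

It remains to find $\delta$. The function $G=\psi\prod_{j<l}(y_j-y_l)$ is
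regular and nonzero at $y=0$, and is translation invariant. By
Eq.~(\ref{quasi}), its odd part under $y_j\leftrightarrow y_l$ is divisible by
$(y_j-y_l)^3$. Therefore
\[
G\propto1+\frac{\gamma}{M-1}\sum_{j<l}(y_j-y_l)^2+O(y^3)
\]
for some $\gamma$, and Eq.~(\ref{cs}) at $y=0$ gives
\begin{equation}
\delta+\tfrac12\textstyle\sum\mu_j^2=-M(M-1)(\gamma+V_0).
\label{gamma}
\end{equation}
From Eq.~(\ref{fvwave}), $G(x,0,\dots,0)\propto x^{M-1}Y_1(-x)$, so
$Y_1\propto x^{1-M}(1+\gamma x^2+\dots)$.

Complete $h_*$ to a basis of the span by functions
$b_n=x^n+A_nx^{M-2}+B_nx^{M-1}+\dots$, with $-1\le n\le M-3$. Every $h_j$
occurs in $h_*$, so the Wronskian of any $M-1$ of the $h_j$ is proportional to
$Y=\Wr(b_{-1},\dots,b_{M-3})$, up to terms $O(x^2)$. The product of this
Wronskian with the omitted $h_j$ is elliptic with a single pole, and so has no
residue. Thus $\Res(b_nY)=0$, which gives $A_{M-3}=0$ and $A_{M-4}=-\gamma$.

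We next expand $Y$ and the constant $Y_0$, using that the Wronskian of powers
$x^{n_j}$ has the coefficient $\prod_{j<l}(n_l-n_j)$. The first order gives
$g_1=0$. The second order gives
\begin{align*}
\gamma&=\tbinom M2B_{M-3}-\tbinom{M-1}2A_{M-4},\\
0&=2M(2M+1)g_2+(M-1)(M+2)\tbinom M2B_{M-3}-M(M+1)\tbinom{M-1}2A_{M-4},
\end{align*}
whence $(2M+1)g_2=-(M-1)\gamma$. On the other hand,
$\theta=x(1-V_0x^2/2+\dots)$, so Eq.~(\ref{moments}) gives $F_1=0$ and
\[
g_2=\frac{\sum\mu_j^2+M/4+F_2}{2M(2M+1)}+\frac{V_0}2 .
\]
Substituting in Eq.~(\ref{gamma}) completes the proof of Eq.~(\ref{w}).

\section{The Limit $a\to\infty$}
\label{limit}

Fix $L$, and let $M=L-S\ge3$ with $S\ge0$. Suppose that Eqs.~(\ref{bethe}),
(\ref{F}) and (\ref{w}) have a solution with $|F-1|\le\frac12$ that is analytic
in $t$ for $0\le t\le t_0$. Suppose also that $k_j=2\pi I_j/L$ at $t=0$, where
the $I_j\in\mathbb Z+(M-1)/2$ are distinct modulo $L$. Such solutions are
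constructed in Sec.~\ref{large}. Here we show that $E(t)$ is an eigenvalue
throughout the interval, and we identify the lowest one. The idea of following
the state from a simple limit is that of Yang and Yang \cite{yy}.

For small $t$, Secs.~\ref{sol} and \ref{exact} give $H\Psi=E\Psi$, and we need
$\Psi\ne0$. Take any sequence $t\to0$, so that $\mu\to0$, $\delta\to0$ and
$|w_j|\to1$. Call the hyperplanes $\re(y_j-y_l)\in\ell\mathbb Z$ walls.
Normalize $\Phi$ so that its maximum modulus, over the points of a period cell
at distance at least one from the walls, is one. Around any point there is a
product of annuli of bounded width whose corner tori keep this distance. By the
maximum principle, $\Phi$ is then locally bounded once its poles are
multiplied out. Its translates to any sequence of base points therefore have
convergent subsequences. We pass to subsequences in the three observations that
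follow.

(i) The mean of $\Phi$ over the imaginary parts is constant in each chamber
between walls. At distance $R$ from the walls, $\Phi$ differs from this mean by
$O(e^{-R})$, because it is bounded, periodic and holomorphic.

(ii) Near one wall and far from the others, a limit of $\Phi$ has the form
$A+B\coth[(y_j-y_l)/2]$, and Eq.~(\ref{quasi}) forces $A=0$. So the limiting
means alternate in sign from one chamber to the next.

(iii) The limiting means are not zero. Take a limit about points where
$|\Phi|=1$, and expand it in one of its chambers in exponentials
$e^{n\cdot y}$, none of which grows. The potential contains only decaying
exponentials. So by Eq.~(\ref{cs}), a term of lowest degree has $n\cdot n=0$,
and is a nonzero constant.

It follows that, for down spins on distinct rungs $n_l$ of one leg, $\Psi$
tends to a nonzero multiple of $\det(e^{ik_jn_l})$. Hence $\Psi\ne0$ for all
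small $t$.

At $t=0$ the rungs decouple, with energy $-\frac12$ for a singlet and $0$ for a
triplet. The lowest level with $M$ down spins is $-M/2$. It consists of $M$
singlets and $S$ polarized triplets, and has total spin $S$. Since
$E(0)=-M/2$, our state has spin $S$ for small $t$. Its momentum is
$2\pi\sum I_j/L$. The determinant of $H-E$ on the states of this spin and
momentum is analytic in $t$ and vanishes for small $t$. It therefore vanishes
for all $t\le t_0$.

To first order in $t$, the singlets are hard-core bosons with nearest-neighbor
hopping $-2t$. Their unique lowest state has the consecutive quantum numbers
$|I_j|\le(M-1)/2$, and energy $-M/2-4t\sum\cos(2\pi I_j/L)$. This agrees with
Eq.~(\ref{E}), so for these $I_j$ and small $t$, $E$ is the lowest level with
$M$ down spins. Now rotate the spins of one leg by $\pi$ about the $z$ axis
\cite{lm}. For $t>0$ every exchange matrix element becomes negative. By the
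Perron--Frobenius theorem the lowest level is then simple, and hence analytic
in $t$. It is thus equal to $E$ for all $t\le t_0$.

\section{The Functions $\alpha(k)$ and $\beta(\kappa)$}

We write $\langle f\rangle=\int_0^{2\pi}f(k)\,dk/2\pi$ and $c=s-\frac16$. The
function $\alpha$ equals $2\vartheta'/\vartheta$, where
$\vartheta(k)=\sum_n(-1)^ne^{-an^2+ink}$ obeys
$\partial_a\vartheta=\vartheta''$. From Eq.~(\ref{alpha}) we have
$\varepsilon'=-\partial_a\alpha$. Integrating, and fixing the constant by the
mean value, gives
\begin{equation}
\varepsilon=3c-\alpha'-\alpha^2/2 .
\label{eps}
\end{equation}
We also need the continuation of $\alpha$ to $\im k=a$, which is
\begin{equation}
\beta(\kappa)=\cot\frac\kappa2+4\sum_{n\ge1}\frac{\sin n\kappa}{e^{2na}-1},
\qquad \beta(k\pm ia)=\alpha(k)\mp i .
\label{beta}
\end{equation}
Its derivative is $\beta'=c-2\wp$, where $\wp$ has the periods $2\pi$ and
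$2ia$.

On the cylinder $|\im\kappa|<a$ the function $\beta$ has one pole, and it maps
the two boundary circles to two slits. So it takes each value $\lambda$ off the
slits exactly once, at a point $\kappa(\lambda)$. For real $\lambda$ this point
lies in $(0,2\pi)$. Integrating around the cylinder gives, for $g=1$ or
$g=\alpha'^2$,
\[
\left\langle\frac{2g}{1+(\lambda-\alpha)^2}\right\rangle
=\sum\Res\frac{g(\kappa+ia)}{\lambda-\beta(\kappa)} .
\]
For $g=1$ the right side is $-1/\beta'(\kappa(\lambda))$, which shows that
$\beta'<0$ on $(0,2\pi)$. For $g=\alpha'^2$ there is a second pole at
$\kappa=0$, where $\beta'=3c-\beta^2/2+O(\kappa^2)$. Thus
\begin{align}
\langle2\arctan(\lambda-\alpha)\rangle&=\pi-\kappa(\lambda),\label{one}\\
\left\langle\frac{2\alpha'^2}{1+(\lambda-\alpha)^2}\right\rangle
&=3c-\frac{\lambda^2}2-\beta'(\kappa(\lambda)).\label{two}
\end{align}

For real $k$ we now define $\lambda$, $\kappa$, $K$ and $\omega$ by
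\begin{equation}
\lambda=\alpha(k)=\beta(\kappa),\qquad K=k-\kappa,\qquad
\omega=\alpha'(k)-\beta'(\kappa).
\label{disp}
\end{equation}
The period lattice is rectangular. So $\wp$ has its minimum on the real axis at
$\pi$, and its maximum on the line $\im\kappa=a$ at $\pi+ia$. Therefore
\begin{equation}
\omega=2[\wp(\kappa)-\wp(k+ia)]\ge2[\wp(\pi)-\wp(\pi+ia)]
=\tfrac12\vartheta(0)^4=\Delta ,
\label{bound}
\end{equation}
with equality only at $k=\kappa=\pi$, where $K=0$. Moreover
$dK/dk=\omega/|\beta'|>0$. Hence $\lambda$ and $\omega$ are analytic periodic
functions of $K$.

To control Eq.~(\ref{F}) we use the potential
$U(v)=\langle\log|v+i\alpha|\rangle$. It is continuous, subharmonic, and
symmetric about both axes. It is harmonic off the imaginary segment $\Sigma$
traced by $-i\alpha(k)$. The imaginary part of Eq.~(\ref{one}) reads
$U(v+1)-U(v-1)=-\im\kappa(iv)$, and so
\begin{equation}
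|U(v+2)-U(v)|\le a\quad\text{everywhere},\qquad
U(v+2)-U(v)=a\quad\text{on }\Sigma .
\label{U}
\end{equation}
The second relation is the classical ground state equation (11) of SRS at
lattice spacing $a$, with $\rho$ the distribution of $\alpha/2$. That this
equation is solved by the spectral density of the Lax matrix was shown by
Dittrich and Inozemtsev \cite{di}.

Finally, consider
\[
D(v)=-a+U(v+2)-U(v)+U(v-1)-U(v+1).
\]
By Eq.~(\ref{U}) it vanishes on $\Sigma$ and on $\Sigma-1$. It is subharmonic
elsewhere, and tends to $-a$ at infinity. By the maximum principle,
\begin{equation}
D(v)<0\quad\text{off }\Sigma\cup(\Sigma-1).
\label{D}
\end{equation}

\section{The Limit $L\to\infty$}
\label{large}

Fix $t_0<1$. In this section $C$, $\eta$ and $\sigma_0$ denote positive
constants that depend only on $t_0$, and all estimates are uniform for
$0\le t\le t_0$. We take $L$ large and $S\le\sigma_0L$, with $\sigma_0$ small.

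Choose $S$ numbers $J_j\in\mathbb Z+(S-1)/2$, distinct modulo $L$, and consider
\begin{equation}
LK_j=2\pi J_j+\sum_{l=1}^S2\arctan(\lambda_j-\lambda_l),\qquad
\lambda_j=\lambda(K_j).
\label{holes}
\end{equation}
For small $\sigma_0$ this is a contraction. It has a unique real solution,
which is analytic in $t$.

We look for the Bethe roots by means of a counting function, as in \cite{nlie}:
\begin{equation}
Z(k)=L[K(k)+\pi]-\sum_{l=1}^S2\arctan[\alpha(k)-\lambda_l]+\zeta(\alpha(k)).
\label{Z}
\end{equation}
The unknowns are $\zeta(\lambda)$, holomorphic for $|\im\lambda|<\frac12$, and
$F$. We work in the ball $\|\zeta\|,\|F-1\|\le\frac12$ of the supremum norm.

Since $K'>0$, there is a strip about the real axis on which $K$ is one-to-one
and $-i\alpha$ stays within $\frac18$ of $\Sigma$. On this strip $Z/L$ differs
from $K+\pi$ by $O(\sigma_0+1/L)$. By Rouch\'e's theorem, $Z(k)=2\pi I$ has one
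root $k_I$ for each $I\in\mathbb Z+(M-1)/2$, which makes $L$ roots in a period.
The term $\zeta$ displaces each root by at most $C\|\zeta\|/L$. The $S$ roots
with $I=J_j+L/2$ are holes, and the other $M$ are our $k_j$. On the edges of
the strip $|\im Z|\ge\eta L$. So for bounded periodic holomorphic $f$, the
residue theorem gives
\begin{equation}
\sum_If(k_I)=\langle fZ'\rangle+O(e^{-\eta L}).
\label{sum}
\end{equation}
Now $Z-Lk$ depends on $k$ only through the periodic function $\alpha$. If $f$
does too, then $\langle fZ'\rangle=L\langle f\rangle$ exactly.

By Eqs.~(\ref{w}) and (\ref{one}), the Bethe equations (\ref{bethe}) hold
provided that
\begin{align}
\zeta(\lambda)={}&\sum_{j=1}^M2\arctan[\lambda-\alpha(k_j)]
+\sum_{l=1}^S2\arctan(\lambda-\lambda_l)\nonumber\\
&-L\langle2\arctan(\lambda-\alpha)\rangle
-i\log\frac{F(1-i\lambda)}{F(-i\lambda)} .
\label{zeta}
\end{align}
Given $(\zeta,F)$, we define a new $F$ by the right side of Eq.~(\ref{F}). With
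this new $F$, we define a new $\zeta$ by the right side of Eq.~(\ref{zeta}). We
show that this map has a fixed point.

Take the contour in Eq.~(\ref{F}) at distance $\frac14$ from $\Sigma$. At this
distance or more, Eq.~(\ref{sum}) gives $\log|Q(v)|\le LU(v)+C(1+S)$. For
bounded $v$ it also gives $\log|Q(v)|\ge LU(v)-C(1+S)$. The term $m\ge2$ of
Eq.~(\ref{F}) is therefore bounded by the maximum on the contour of
$\exp[LD_m+Cm(1+S)]$, where
\begin{align*}
D_m={}&-\tfrac12am(m-1)+U(v+m)+U(v+m-1)-U(v)\\
&+(m-1)U(v-1)-mU(v+1).
\end{align*}
Here $D_2=D$, and Eq.~(\ref{U}) gives $D_{m+1}-D_m\le-(m-2)a$. Hence
\[
D_m\le D-\tfrac12a(m-2)(m-3).
\]
The terms $m\le-1$ are bounded in the same way, after $v\to-v$ and $m\to1-m$.
By Eq.~(\ref{D}), $D$ is negative on the contour. This holds uniformly, since
$D$ is continuous in $a$ and tends to $-\infty$ as $a\to\infty$.

For small $\sigma_0$, then, the new $F-1$ and its coefficient $F_2$ are
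$O(e^{-\eta L})$. In Eq.~(\ref{zeta}) we use Eq.~(\ref{sum}) and the bound on
the displacement of the holes. The new $\zeta$ has norm at most
$C\sigma_0\|\zeta\|+O(e^{-\eta L})$. So our holomorphic map sends the ball of
radius $\frac12$ into that of radius $\frac1{10}$, and by Cauchy's estimate it
is a contraction on the smaller ball. At its fixed point, $\zeta$, $F-1$ and
$\delta$ are $O(e^{-\eta L})$.

The map is analytic in $t$, including at $t=0$, because the contour may locally
be held fixed. The fixed point is therefore analytic too. At $t=0$ we have
$\alpha=0$, $\zeta=0$ and $Z=Lk$. All the assumptions of Sec.~\ref{limit} are
thus satisfied.

The energy follows from Eqs.~(\ref{E}) and (\ref{sum}). The first term of
Eq.~(\ref{Z}) contributes $L\langle\varepsilon K'\rangle$. A hole at $k$, with
$\lambda=\alpha(k)$, contributes
\[
-\varepsilon(k)-\left\langle\frac{2\varepsilon\alpha'}{1+(\lambda-\alpha)^2}\right\rangle
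=-\varepsilon(k)+\left\langle\frac{2\alpha'^2}{1+(\lambda-\alpha)^2}\right\rangle
=\omega .
\]
Here we used Eq.~(\ref{eps}), dropped a total derivative, and applied
Eq.~(\ref{two}).

\section{Results for the Hyperbolic Ladder}
\label{results}

We have proved the following. {\em For every $a>0$ there are $\sigma_0>0$ and
$\eta>0$ such that, for all large $L$ and all $S\le\sigma_0L$, each choice of
the quantum numbers in Eq.~(\ref{holes}) gives a level of total spin $S$, with
energy
\begin{equation}
E=Le_0+\sum_{j=1}^S\omega(K_j)+O(e^{-\eta L}).
\label{main}
\end{equation}
The consecutive choice $|J_j|\le(S-1)/2$ gives the lowest level among all
states of spin at least $S$.} The level occurs with momenta $\pm\sum K_j$, the
two signs being related by reflection. The ground state energy per rung is
$e_0=\langle\varepsilon K'\rangle$, or
\begin{equation}
e_0=-\frac12+2\sum_{n\ge1}\frac1{\sinh^2na}
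+\frac1{2\pi}\int_0^{2\pi}\frac{\alpha'(k)^2}{\beta'(\kappa)}\,dk,
\qquad\beta(\kappa)=\alpha(k).
\end{equation}
At short range this is $-\frac12-8t^2+\dots$, in agreement with second order
perturbation theory about the rung singlets.

The lowest level with $S=1$ has $K=0$. By Eq.~(\ref{bound}), the ground state
is therefore a unique singlet, and the lowest state of nonzero spin lies
$\Delta+O(e^{-\eta L})$ above it. This proves Eq.~(\ref{gap}).

The parameter can be eliminated from the dispersion relation (\ref{disp}). The
points $k-ia$, $-\kappa$ and $ia-K$ sum to zero, so they are collinear on the
Weierstrass cubic. The slope of the line is minus the sum of the three values
of $\beta$, which is $\alpha(K)$. Removing the known root $\wp(ia-K)$ leaves a
quadratic whose roots differ by $\omega/2$. Its discriminant gives
\begin{equation}
\omega(K)^2=\big(3\alpha'+\tfrac12\alpha^2-3c\big)^2+4\alpha\alpha''+4\alpha''',
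\end{equation}
with $\alpha$ and its derivatives evaluated at $K$.

Next let $e(\sigma)$ be the lowest energy per rung at magnetization
$\sigma=S/L$. For the consecutive quantum numbers, Eq.~(\ref{holes}) gives
$K_j=2\pi J_j/L+O(\sigma^2)$, and so
\begin{equation}
e(\sigma)=e_0+\Delta\,\sigma+\frac{\pi^2}6\,\omega''(0)\,\sigma^3+O(\sigma^4).
\end{equation}
As for any summable interaction, $e(\sigma)$ is convex. Hence in a field term
$-hS^z$, the magnetization and the susceptibility of the ground state vanish
for $|h|<\Delta$. The extrema in Eq.~(\ref{bound}) are nondegenerate, so
$\omega''(0)>0$. Just above the critical field,
$\sigma\approx\pi^{-1}[2(h-\Delta)/\omega''(0)]^{1/2}$.

Finally we let the range become long, $a\to0$. With $\bar t=e^{-\pi^2/a}$ and
$\phi$ bounded, Poisson summation of the theta series gives
\[
\left.\begin{array}{c}\alpha(\pi+a\phi/\pi)\\ \beta(\pi+a\phi/\pi)\end{array}\right\}
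=-\frac\phi\pi\pm\frac{4\pi\bar t}a\sinh\phi+O(\bar t^2/a).
\]
With relative errors $O(\bar t/a)$, Eq.~(\ref{disp}) then becomes
\begin{equation}
\omega=\Delta\cosh\phi,\qquad vK=\Delta\sinh\phi,\qquad v=\frac\pi{a^2},\qquad
\Delta=\frac{8\pi^2}{a^2}\,e^{-\pi^2/a}.
\end{equation}
The dispersion is relativistic, and the gap is smaller than any power of the
inverse range. Since $\lambda\to-\phi/\pi$, the quantization condition
(\ref{holes}) takes the form
\begin{equation}
e^{iLK_j}\prod_{l\ne j}\frac{\phi_j-\phi_l-i\pi}{\phi_j-\phi_l+i\pi}=1 .
\end{equation}
Each factor is the Zamolodchikovs' amplitude for two particles of the O(3)
sigma model in the spin-two channel \cite{zz}, here derived from a lattice
Hamiltonian.

These results concern two components and the states in which all triplets are
aligned. We have not bounded the singlet excitations, proved that the Bethe
states are complete, or shown that correlation functions converge to those of
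the field theory.

\end{document}
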